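\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Complete nuclear polarization in quantum dots using transparent optical pulses with a modest bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that a train of identical detuned pulses can polarize the nuclei of a charged quantum dot completely, without electron spin relaxation. The pulses are linearly polarized $2\pi$ hyperbolic secants. They leave the allowed trion transitions unexcited at every Overhauser field, but drive the hyperfine-assisted ones when the hole has a Zeeman splitting. For ideal pulses, any number of nuclei, and almost all couplings, we prove to all orders that the whole population ends in the two fully polarized states. A kinetic equation with closed-form rates shows that even a weak spectral selectivity picks one of the two, with an error exponentially small in the number of nuclei. When trion decay during the pulses is included to leading order, the polarization is 99.5\% for representative parameters.
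\end{abstract}

\maketitle

\section{Introduction}

A train of laser pulses can reshape the state of the nuclear spins that surround the electron in a quantum dot. Resonant pulses focus the electron precession frequency onto multiples of the repetition rate,\cite{Greilich} and detuned pulses give the nuclear flips a preferred direction near each of these modes.\cite{Carter09} Neither effect polarizes the nuclei as a whole. A polarization close to 100\% is desirable because it suppresses hyperfine decoherence and lets the nuclei serve as a quantum memory.\cite{Taylor}

In Ref.~\onlinecite{Carter11}, Carter \textit{et al.} obtained a net polarization of a few percent in a transverse magnetic field. They used circularly polarized pulses long enough to distinguish slightly between the two electron spin states. They described this selectivity with a phenomenological weight, left the microscopic mechanism open, and suggested that better selectivity would give a much larger polarization. Later microscopic theories\cite{Barnes,Vezvaee} treat the pulses as instantaneous and the nuclei at the mean-field level. The strongest result we know for a fixed pulse train is that of Ref.~\onlinecite{Uhrig}. There, a nearly saturated polarization was found numerically for up to six nuclei, with the pulse period commensurate with both the electron and the nuclear precession. The polarization fell slightly with the number of nuclei $N$, and the behavior at large $N$ was left open.

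Large polarizations have been reached by other methods. Continuous pumping of a hyperfine-assisted (``forbidden'') transition, known as the optical solid effect, gave 65\%.\cite{Chekhovich} Optical pumping combined with tunneling gave more than 95\%, and about 99\% in the best dots.\cite{MH} Both experiments use a longitudinal field. In a transverse field, simulations with two continuous lasers gave at least 50\%,\cite{Shi} and feedback with a stepped set point has moved the Overhauser shift by 15 GHz.\cite{Jackson} Two limits recur in this literature. The polarization is bounded by the selectivity of the pumping, and collective dark states can stop it earlier.\cite{Imamoglu,Hildmann} Inhomogeneous Knight shifts are known to relieve the second limit in models where the electron is kept polarized.\cite{Imamoglu,Christ}

This paper shows that a single fixed pulse train can avoid both limits. Compared with Ref.~\onlinecite{Uhrig}, the polarization is exactly complete, the result is proved for every $N$, the pulses have finite duration, and no commensurability is needed. The scheme combines the solid effect with the transparency of $2\pi$ hyperbolic secant pulses,\cite{RZ,MHahn} which has previously been used for electron spin rotations.\cite{Economou06} To our knowledge the combination is new. All results are analytical.

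\section{Proposed experiment}

We use the geometry of Ref.~\onlinecite{Carter11}, with the field along $x$ and the light along $z$, but keep the hole Zeeman splitting $\omega_h$, which was neglected there. One linear polarization couples the electron states $|x\pm\rangle$ to the trion eigenstates $|T\pm\rangle$, and the other couples them to $|T\mp\rangle$.\cite{Xu} The pulses have the first polarization. Using the second is equivalent to reversing the sign of $\omega_h$.

We label both doublets by $S_x=\pm1/2$ and set $\hbar=1$. In the frame of the laser, the Hamiltonian of the ground and trion manifolds is
\begin{align}
H(t)&=\begin{pmatrix}H_g&\Omega(t)\\ \Omega(t)&H_T\end{pmatrix},\qquad \Omega(t)=\sigma\sech\sigma t,\nonumber\\
H_g&=\omega_0S_x+\sum_{k=1}^N a_k\,\bm S\cdot\bm I_k+H_n,\label{H}\\
H_T&=\omega_hS_x+H_n-\delta .\nonumber
\end{align}
The pulse has area $2\pi$, bandwidth $\sigma$, and detuning $\delta$. The nuclear spins $I_k$ are arbitrary. $H_n$ is any function of the $I_k^x$, such as the Zeeman energy of several species. We require only that the energy $\nu$ of raising one nucleus never equals $\omega_0$ or $\omega_h$. Equation~(\ref{H}) conserves $J=S_x+\sum_kI_k^x$.

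The trion decays at rate $\gamma$, equally through the two polarizations. The jump operators from the trion to the ground manifold are $\sqrt{\gamma/2}\,E_\mu$, where $E_\parallel=1$ preserves the spin label and $E_\perp=2S_z$ reverses it.

Each interval between pulses is $T_R$ plus a small independent Gaussian delay. The delay represents electron dephasing. It flips no spins and reduces the electron coherence by a factor $q$ per period. Only $q$ enters the rates below, so one may also take $q=e^{-T_R/T_2}$. We call the pulses \emph{ideal} if their area is exactly $2\pi$ and, as in the calculation of Ref.~\onlinecite{Carter11}, the trion decays completely between pulses and not during them.

Let $|F+\rangle$ and $|F-\rangle$ be the states with the electron and all nuclei fully polarized along $+x$ and $-x$.

\textit{Result 1.} For ideal pulses, any $N$, and all $(a_1,\dots,a_N,T_R)$ outside a set of measure zero, the population outside $|F\pm\rangle$ decays exponentially to zero from every initial state.

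This holds to all orders in the hyperfine coupling, with or without the random delay, and assumes no nuclear dephasing. Some exceptions are unavoidable, since two identical nuclei with equal couplings keep their exchange symmetry.

To find which of the two states is reached, we need the flip probabilities. Let $\omega$ be the electron splitting including the Overhauser shift. The detunings from the allowed lines $|x\pm\rangle\to|T\pm\rangle$ and the forbidden lines $|x\pm\rangle\to|T\mp\rangle$ are, respectively,
\begin{equation}
d_\pm=\delta\pm\frac{\omega-\omega_h}{2},\qquad D_\pm=\delta\pm\frac{\omega+\omega_h}{2}.
\end{equation}
Consider one spin-1/2 nucleus with coupling $a$ and states $\Uparrow,\Downarrow$. A pulse causes $|x+,\Downarrow\rangle\to|T-,\Uparrow\rangle$ with probability $r_+$, and $|x-,\Uparrow\rangle\to|T+,\Downarrow\rangle$ with probability $r_-$. It causes the Raman transition $|x+,\Downarrow\rangle\leftrightarrow|x-,\Uparrow\rangle$ with probability $r_0$. To order $a^2$, for any bandwidth,
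\begin{gather}
r_\pm=\frac{W}{\cosh^2(\pi D_\pm/2\sigma)},\quad r_0=\frac{W}{\sinh^2(\pi\omega/2\sigma)},\label{r}\\
W=\left(\frac{\pi a\,\omega_h}{2L_+L_-}\right)^2,\qquad L_\pm^2=d_\pm^2+\sigma^2.\nonumber
\end{gather}
$W$ vanishes for $\omega_h=0$ and falls as $\sigma^{-4}$ for short pulses. This is consistent with the absence of a shift for linear polarization in Ref.~\onlinecite{Carter11}.

We insert these probabilities in the kinetic description used in that work. It has $N$ spin-1/2 nuclei with $a=A/N$ and neglects nuclear coherences. A polarization $n$ gives $\omega=\omega_0+An/2$.

\textit{Result 2.} Suppose that the pulses are ideal, $q<1$, and $\delta(\omega+\omega_h)<0$ for all $n$. In the kinetic description, initially unpolarized nuclei end in $|F+\rangle$ except with probability
\begin{equation}
P_{\rm fail}\le\frac{1}{1-z}\left(\frac{1+z}{2}\right)^N,\label{fail}
\end{equation}
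where $z<1$ is the largest value of the ratio in Eq.~(\ref{z}). The opposite detuning selects $|F-\rangle$.

The selectivity therefore no longer limits the degree of polarization. An asymmetry of only 1\% ($z=0.99$) gives $P_{\rm fail}<10^{-41}$ for $N=2\times10^4$.

Real pulses also flip the electron without a nuclear flip, with probabilities $p_\pm$ from $|x\pm\rangle$. Result 2 requires these to be small compared with the total hyperfine-assisted probabilities, of order $Nr_\pm$. Present dots are in the opposite regime, which the third result covers.

\textit{Result 3.} Suppose that $p_\pm$ dominate the electron flips, that $\omega$ and $\omega_h$ have the same sign, and that $\sigma,|D_+|\ll|\omega|$. The steady polarization is $n=(1-R)/(1+R)$, where to leading order in $\sigma/\omega$ and in the pulse imperfections
\begin{equation}
R\le\frac{p_+}{r_+}\left(\frac{a^2}{2\omega^2}+\frac{r_-+Kr_0}{p_-}\right),\quad K\le\frac{1+q}{1-q}.\label{R}
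\end{equation}
For a pulse area $\Theta$ close to $2\pi$,
\begin{align}
p_\pm={}&\frac{\gamma\sigma}{L_\pm^2}\left(1+\frac{\sigma^2}{3L_\pm^2}-\frac{\sigma^2}{3L_\mp^2}\right)\nonumber\\
&+\frac12\sin^2\frac\Theta2\,\sech^2\frac{\pi d_\pm}{2\sigma}.\label{p}
\end{align}

As an example we take $A=100$ $\mu$eV, $N=2\times10^4$, $T_R=12.3$ ns, and $T_2=100$ ns from Ref.~\onlinecite{Carter11}, with $1/\gamma=1$ ns. We choose $\omega_0=-150$ $\mu$eV and $\omega_h=-50$ $\mu$eV. These correspond to 6 T, with the electron $g$ factor of that work and $|g_h|=0.14$. The pulses have $\sigma=25$ $\mu$eV (46 ps) and $\delta=75$ $\mu$eV, and no parameter is swept.

Table~\ref{tab} gives the resulting values. $R$ is below $10^{-2}$ for $0\le n\le1$ and below 1 for $n<0$, so the nuclei are driven to $n\ge0.995$. The buildup takes of order $10^2$ s. An area error of 5\% raises the final $p_+$ by less than 2\%.

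\begin{table}
\caption{\label{tab}Equations~(\ref{r}), (\ref{R}), and (\ref{p}) for the example, with $\Theta=2\pi$. The last column is the upward flip rate per nucleus.}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$10^9r_+$&$10^3p_+$&$10^3p_-$&$10^3R$&$w_+$ (s$^{-1}$)\\ \hline
0&1.2&15&0.86&$\le7.1$&0.005\\
0.5&3.3&8.8&1.1&$\le2.3$&0.030\\
1&4.6&5.5&1.5&$\le2.4$&0.080
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Analysis}

The derivation has four steps. We first solve a single pulse to first order in the flip-flop coupling. Second, we extend this by analyticity to prove Result 1. Third, we solve the kinetic equation for ideal pulses. Fourth, we add the imperfections.

\textit{A single pulse.} Without the flip-flop terms, Eq.~(\ref{H}) separates into two-level systems $\{|x\pm\rangle,|T\pm\rangle\}$, one for each nuclear configuration. Their ground energies are $\pm\omega/2$ and their trion energies are $\pm\omega/2-d_\pm$. Substitution shows that each has the orthonormal solutions
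\begin{align}
\chi_\pm&=\frac{e^{\mp i\omega t/2}}{L_\pm}\begin{pmatrix}d_\pm-i\sigma\tanh\sigma t\\ \sigma\sech\sigma t\end{pmatrix},\nonumber\\
\bar\chi_\pm&=\frac{e^{\mp i\omega t/2+id_\pm t}}{L_\pm}\begin{pmatrix}\sigma\sech\sigma t\\ -d_\pm-i\sigma\tanh\sigma t\end{pmatrix}.\label{chi}
\end{align}
The first begins and ends in the ground state, and the second begins and ends in the trion. This is the transparency of the pulse, and it holds at every detuning.

The flip-flop term connects $|x+,\Downarrow\rangle$ and $|x-,\Uparrow\rangle$ with matrix element $a/2$ and does not act on the trion. Each first-order amplitude is therefore $-ia/2$ times the time-integrated overlap of two upper components in Eq.~(\ref{chi}). We use $\int e^{-iDt}\sigma\sech\sigma t\,dt=\pi\sech(\pi D/2\sigma)$ and integrate by parts to obtain
\begin{multline}
\int e^{-iDt}\sigma\sech\sigma t\,(d-i\sigma\tanh\sigma t)\,dt\\
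=\pi(d-D)\sech(\pi D/2\sigma).\label{int}
\end{multline}
The transition $\chi_\pm\to\bar\chi_\mp$ has $d=d_\pm$ and $D=D_\pm$. Since $d_\pm-D_\pm=\mp\omega_h$, this gives $r_\pm$.

For $\chi_+\to\chi_-$, the integrand is $e^{-i\omega t}/L_+L_-$ times
\begin{equation*}
d_+d_-+\sigma^2-\sigma^2\sech^2\sigma t+i\sigma(\omega-\omega_h)\tanh\sigma t .
\end{equation*}
We switch the coupling on and off adiabatically, so that the amplitude connects eigenstates of $H_g$. The constant terms then contribute nothing. The other two give $-\pi\omega$ and $\pi(\omega-\omega_h)$, each divided by $\sinh(\pi\omega/2\sigma)$. Their sum gives $r_0$. The reverse transition has the complex conjugate integral, which completes Eq.~(\ref{r}).

For a general nucleus making the step $m\leftrightarrow m+1$, the only changes are
\begin{equation*}
a\to a_k\sqrt{I_k(I_k+1)-m(m+1)}
\end{equation*}
and the subtraction of $\nu$ from both $\omega$ and $\omega_h$. The Overhauser shift in $\omega$ is the mean of its values before and after the flip, and $\delta$ acquires a negligible shift $-a_k/4$. Because $\omega_h\ne\nu$, none of the forbidden amplitudes vanishes.

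\textit{Proof of Result 1.} Let $U_g$ and $U_T$ be the ground-to-ground and ground-to-trion blocks of the exact pulse propagator, in the interaction picture of $H_g$ and $H_T$. One period of length $T$ has the Kraus operators
\begin{align}
M_0&=e^{-iH_gT}U_g,\nonumber\\
M_{\mu t}&=\sqrt{\gamma/2}\,e^{-\gamma t/2}e^{-iH_g(T-t)}E_\mu e^{-iH_Tt}U_T .\label{kraus}
\end{align}
Complete decay means that the emission time $t$ is integrated over $(0,\infty)$. Averaging over the delay gives a trace-preserving map $\Phi$.

Each of $|F\pm\rangle$ is alone in its sector of $J$, so it is an eigenvector of both $H_g$ and $H_T$. Equation~(\ref{chi}) is then exact for it, and $U_T|F\pm\rangle=0$. Both states are stationary.

Let $Q$ project onto the remaining sectors, and define $\Phi'(\rho)=Q\Phi(\rho)Q$ for operators supported there. Since nothing leaves $|F\pm\rangle$, the remaining population after $j$ pulses is ${\rm Tr}\,\Phi'^j(Q\rho Q)$. There are two possibilities. If $\Phi'^j\to0$, the decay is exponential because the dimension is finite, and $\det(1-\Phi')\ne0$. Otherwise ${\rm Tr}\,\Phi'^j(Q)$ decreases to a positive limit. A limit point of the time averages of $\Phi'^j(Q)$ then gives a state with $\Phi'(\rho)=\rho$, and the determinant vanishes. We call such a state trapped. It also satisfies $\Phi(\rho)=\rho$, since $\Phi$ preserves the trace.

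The determinant is real analytic in $(a_1,\dots,a_N,T_R)$. To see this, give the $a_k$ small imaginary parts. The free propagators then grow more slowly than $\sech\sigma t$ and $e^{-\gamma t/2}$ decay, so the Dyson series in $\Omega$ and the integrals defining $\Phi$ converge locally uniformly. An analytic function that is nonzero at one point vanishes only on a set of measure zero. It is therefore enough to find one parameter point with no trapped state.

Suppose that $\rho$ is trapped. Its support is invariant under every Kraus operator, including by continuity those with $T=T_R$ and $t=0$. Let $J_0$ be the highest sector in which $\rho$ has weight, and let $\mathcal S$ be the projection of its support onto that sector. Then:

(i) $\mathcal S$ is invariant under $M_0$ and $e^{-iH_gT_R}U_T$, because both conserve $J$.

(ii) No vector in $U_T\mathcal S$ has a $|T-\rangle$ component. Otherwise a cross-polarized photon would populate the sector $J_0+1$.

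Now put $a_k=\alpha_k/T_R$ with fixed $\alpha_k>0$. Let $T_R\to\infty$ along a sequence for which $e^{-i(\omega_0S_x+H_n)T_R}\to1$, which exists by Dirichlet's approximation theorem. The flip-flop terms have size $1/T_R$ and oscillate at the nonzero frequencies $\omega_0-\nu$, so they average out:
\begin{equation}
e^{-iH_gT_R}\to V=\exp\Big(-iS_x\sum_k\alpha_kI_k^x\Big).
\end{equation}
By Eq.~(\ref{chi}), $U_g$ tends to a phase that depends only on $S_x$. Thus $M_0$ tends to a unitary $M$ that is diagonal in the product states $|x\pm,c\rangle$, where $c$ is the nuclear configuration. We choose the $\alpha_k$ so that the eigenvalues of $\sum_k\alpha_kI_k^x$ are distinct and lie in an interval shorter than $4\pi$. For each electron spin, the eigenvalues of $M$ are then distinct.

$U_T$ vanishes at zero coupling, so $T_RU_T$ tends to its first-order term $B$, whose elements we calculated above. The longitudinal coupling does not contribute to $B$, because transparency holds at every detuning. $B$ takes $|x+,c\rangle$ to a nonzero $|T-\rangle$ vector unless all nuclei are up. It takes $|x-,c\rangle$ to a nonzero $|T+\rangle$ vector unless all are down. These two exceptions are $|F\pm\rangle$, which lie outside $Q$.

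Assume that a trapped state exists at every point of the sequence. By compactness there is a subsequence on which $J_0$ is fixed and $\mathcal S$ converges to a nonzero subspace $\mathcal S_\infty$. By (i), it is invariant under $M$ and $VB$. By (ii), for each $\psi$ in it, the $|T-\rangle$ part of $BM^j\psi$ vanishes for all $j\ge0$:
\begin{equation}
\sum_c\lambda_c^{\,j}\,\langle x+,c|\psi\rangle\,B|x+,c\rangle=0 .
\end{equation}
Here $\lambda_c$ is the eigenvalue of $M$ on $|x+,c\rangle$. The $\lambda_c$ are distinct, so each term vanishes separately and $\langle x+,c|\psi\rangle=0$.

Hence $\mathcal S_\infty$ contains only $|x-\rangle$ vectors. Since $M$ is nondegenerate on these, $\mathcal S_\infty$ contains a product state $|x-,c\rangle$. It then also contains $VB|x-,c\rangle$, which is a nonzero $|x+\rangle$ vector. This contradiction shows that some point of the sequence has no trapped state, and Result 1 follows.

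\textit{Kinetics for ideal pulses.} Raman amplitudes from different pulses interfere. If $\theta$ is the relative phase gained per period by the two states, $r_0$ is multiplied by
\begin{equation}
K=\sum_{j=-\infty}^{\infty}q^{|j|}e^{ij\theta}=\frac{1-q^2}{1+q^2-2q\cos\theta}>0 .
\end{equation}
This factor is the same for a transition and its reverse. The use of rates requires $N(r_\pm+Kr_0)\ll1-q$ and $Na^2\ll\omega^2$.

Let $\ell$ nuclei be up. If the electron is in $|x+\rangle$, the next event must raise $\ell$, and if it is in $|x-\rangle$, the next event must lower $\ell$. A Raman event reverses the electron, while a forbidden excitation returns it to its initial state half of the time. The probabilities that the electron is unchanged after a step up or a step down are therefore
\begin{equation}
u_j=\frac{r_+}{2(r_++Kr_0)},\qquad v_j=\frac{r_-}{2(r_-+Kr_0)},
\end{equation}
both evaluated for the link between $\ell=j-1$ and $\ell=j$.

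The number of nuclei available to flip cancels from $u_j$ and $v_j$. It sets the waiting time, but not the direction of the walk. The statistical force that normally pulls $n$ toward zero is thus absent. The dependence on branching ratios resembles that found in spin-blockaded transport.\cite{Rudner} The bias of the walk is measured by
\begin{equation}
z_j=\frac{v_j}{u_j}=\frac{\sinh^2(\pi\omega/2\sigma)+K\cosh^2(\pi D_+/2\sigma)}{\sinh^2(\pi\omega/2\sigma)+K\cosh^2(\pi D_-/2\sigma)}.\label{z}
\end{equation}
Since $D_+^2-D_-^2=2\delta(\omega+\omega_h)$, the hypothesis of Result 2 gives $z=\max_jz_j<1$, however $K$ varies from link to link.

Let $h_\ell^\pm$ be the probability of ending in $|F-\rangle$, starting from $\ell$ up spins and the electron in $|x\pm\rangle$. Then $h_N^+=0$, $h_0^-=1$, and
\begin{align}
h_{j-1}^+&=u_jh_j^++(1-u_j)h_j^-,\nonumber\\
h_j^-&=v_jh_{j-1}^-+(1-v_j)h_{j-1}^+ .\label{h}
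\end{align}
Put $\phi_j=h_j^--h_j^+$. These equations give $h_j^--h_{j-1}^+=u_j\phi_j=v_j\phi_{j-1}$ and $h_{j-1}^+-h_j^+=(1-u_j)\phi_j$. Their solution is
\begin{equation}
\phi_j=\phi_0\prod_{i=1}^jz_i,\qquad h_\ell^+=\sum_{j>\ell}(1-u_j)\phi_j .
\end{equation}
The condition $\phi_0+h_0^+=1$ implies $0<\phi_0\le1$, so
\begin{equation}
h_\ell^\pm\le\sum_{j\ge\ell}\phi_j\le\frac{z^\ell}{1-z}.\label{hb}
\end{equation}
Averaging over the binomial distribution of $\ell$ proves Eq.~(\ref{fail}).

Unequal couplings and larger spins multiply $r_+$, $r_-$, and $r_0$ by a common factor, which cancels from $u$ and $v$. Equation~(\ref{hb}) extends to that case if $u\ge u_0>v_0\ge v$ for all flips, with $z=v_0/u_0$ and $\ell$ counting quanta above the all-down state. Indeed, take the solution for constant $u_0,v_0$. Raising $u$ or lowering $v$ only lowers the right-hand sides of Eq.~(\ref{h}). The expectation of that solution therefore never increases along the walk, and it bounds the failure probability.

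\textit{Imperfect pulses.} By Eq.~(\ref{chi}), a photon is emitted during the pulse with probability $\gamma\sigma^2\sech^2(\sigma t)\,dt/L_\pm^2$. Half of these photons flip the electron. An electron left in $|xs\rangle$ at time $t$ ends the pulse as a trion with probability $\sigma^2\sech^2(\sigma t)/L_s^2$, and then flips with probability 1/2. Integrating over $t$ gives the first line of Eq.~(\ref{p}). The second line is half the Rosen--Zener excitation probability.\cite{RZ}

When these flips dominate, the electron populations obey $\rho_+p_+=\rho_-p_-$. The nuclei then follow a one-step master equation with rates $w_\pm$ per nucleus. Its steady state satisfies
\begin{equation}
\frac{P(\ell+1)}{P(\ell)}=\frac{N-\ell}{\ell+1}\,\frac{w_+(\ell)}{w_-(\ell+1)},
\end{equation}
and peaks at $n=(1-R)/(1+R)$ with $R=w_-/w_+$. To leading order, $w_+T_R=\rho_+r_+$, apart from further upward flips that only reduce $R$. The coherent processes contribute $\rho_-(r_-+Kr_0)$ to $w_-T_R$.

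It remains to count the downward flips that accompany the extra photons. With $\epsilon=a/2\omega$, the ground eigenstates mixed by the flip-flop term are
\begin{align}
|e+\rangle&=|x+,\Downarrow\rangle+\epsilon|x-,\Uparrow\rangle,\nonumber\\
|e-\rangle&=|x-,\Uparrow\rangle-\epsilon|x+,\Downarrow\rangle .
\end{align}
Starting from $|x+,\Uparrow\rangle$, conservation of $J$ forbids a flip of this nucleus until a cross-polarized photon is emitted. That photon leaves $|x-,\Uparrow\rangle=|e-\rangle+\epsilon|e+\rangle$, so the nucleus flips with probability $\epsilon^2$.

Starting from $|e-\rangle$, both optical transitions are far detuned. The trion amplitude follows the pulse adiabatically and equals
\begin{equation}
\frac{\Omega(t)}{d_-}\big(|T-,\Uparrow\rangle-\epsilon\xi|T+,\Downarrow\rangle\big),\qquad\xi=\frac{d_-}{D_-}.
\end{equation}
A co-polarized photon leaves $|e-\rangle+\epsilon(1-\xi)|e+\rangle$, and a cross-polarized one leaves $|x+,\Uparrow\rangle-\epsilon\xi|x-,\Downarrow\rangle$. Each occurs with probability $p_-$ at this order. Interference terms involving a random emission time oscillate as $e^{i\omega t}$ and average out for $\sigma\ll|\omega|$. The total per period is
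\begin{equation}
\epsilon^2\big\{\rho_+p_++\rho_-p_-[\xi^2+(1-\xi)^2]\big\}\le2\epsilon^2\rho_+p_+ ,
\end{equation}
since $0<\xi<1$ when $\omega$ and $\omega_h$ have the same sign. Adding the coherent part and dividing by $\rho_+r_+$ gives Eq.~(\ref{R}).

Three effects outside this model would lower the polarization in an experiment. First, nuclear relaxation at a rate $\Gamma_n$ gives $n=(w_+-w_-)/(w_++w_-+\Gamma_n)$. In the example, $n\ge0.99$ is retained for $\Gamma_n\lesssim4\times10^{-4}$ s$^{-1}$. The rate of 0.02 s$^{-1}$ adopted in Ref.~\onlinecite{Carter11} gives $n\approx0.7$.

Second, a hole hyperfine term $a_hS_zI_z$ in $H_T$ flips nuclei in both directions, with matrix element $a_h/4$. It acts on the lower components of Eq.~(\ref{chi}), for which Eq.~(\ref{int}) gives a factor $D_+-d_-=\omega$ in place of $\omega_h$. This adds approximately $(a_h\omega/2a\omega_h)^2$ to $R$. For $|a_h/a|=0.1$,\cite{Fallahi} it lowers $n$ by about 0.02 in the example.

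Third, strain produces a noncollinear hyperfine coupling,\cite{Hogele} which we have not included. It can dominate in self-assembled dots, so low-strain dots are the natural place to test the scheme.

\section{Conclusion}

A fixed train of modest-bandwidth pulses is not restricted to a nuclear polarization of a few percent. If the pulses are transparent on the allowed transitions, the two fully polarized states are exactly dark, and for almost all couplings no other state is trapped. This statement holds to all orders and for any number of nuclei. The direction and speed of the pumping were obtained from a kinetic equation, in which a weak spectral selectivity is enough to choose between the two states. The remaining limit on the polarization comes from pulse imperfections and additional nuclear couplings, and radiative decay costs about half a percent in our example. These predictions have not been tested. A test would require linear polarization, a calibrated $2\pi$ area, and pulses a few tens of picoseconds long.

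\end{document}
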